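\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Mult}{\mathrm{Mult}}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}

\title{The price of coherence in density estimation for compositional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An estimator of the law of a composition is called coherent if it commutes with merging parts and with passing to a subcomposition. Dirichlet kernels are suited to the first operation and logistic-normal kernels to the second. We determine the cost of requiring both. Every coherent non-negative estimator is a kernel estimator, and its mean integrated absolute error is at least of order $n^{-1/(d+2)}$ at \emph{every} $d$-dimensional density, however smooth. The usual rate $n^{-2/(d+4)}$ is therefore out of reach. A kernel built from positive stable variables attains the bound and accepts zeros without imputation. If merging is respected exactly and subcompositions only up to $\delta$ in total variation, the best rate is $\min\{n^{-1/(d+2)},(n\delta^{d/2})^{-2/(d+4)}\}$ at each smooth target that vanishes near the boundary and whose covariance is not of Dirichlet form. In particular, no estimator that commutes with merging beats the Dirichlet kernel rate at such a target. Signed combinations of stable kernels are exactly coherent and reach the classical rate for every integer order of smoothness.
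\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A composition is a vector of proportions, and the list of its parts is usually a choice. Parts are merged into groups (amalgamation), or some are discarded and the others rescaled to sum to one (subcomposition). The minerals study of Ouimet and Tolosana-Delgado \cite{OT} does both: it merges 25 minerals into five groups and then examines three groups at a time. One would like a density estimate not to depend on whether smoothing comes before or after these operations. Each of the two kernel families of Aitchison and Lauder \cite{AL} is suited to one of them. Dirichlet kernels can be made to commute with amalgamation, and logistic-normal kernels commute with subcomposition. Is there a method that does both, and how accurate can it be?

We answer this question for arbitrary estimators, with no assumption of linearity or continuity. The two requirements force a non-negative estimator to be a kernel estimator. They also force the kernel to behave like a Cauchy law, in that its bias is at least of the order of its width, whereas the bias of an ordinary kernel is the square of its width. It follows that the mean integrated absolute error (MIAE) is at least $c\,n^{-1/(d+2)}$ at every $d$-dimensional density. This is polynomially worse than the rate $n^{-2/(d+4)}$ obtained in \cite{OT}. The bound is attained by a normalized stable kernel, which also estimates laws with structural zeros on all faces of the simplex at once. We then find the exact trade-off when the subcomposition requirement is relaxed. Its other endpoint gives an optimality property of Dirichlet kernels: apart from exceptional targets, their rate is the best one compatible with amalgamation. Finally, we show that the loss disappears if negative values are allowed.

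Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:def} defines coherence and the kernels that we use. The results are stated in Section~\ref{sec:main}, interpreted for the minerals example in Section~\ref{sec:case}, and proved in Section~\ref{sec:proofs}.

\section{Overview of the literature}\label{sec:lit}

Aitchison and Lauder \cite{AL} proposed the Dirichlet and logistic-normal kernels and compared them empirically. Chac\'on et al.\ \cite{CMM} developed the log-ratio method further. Extending the univariate work of Chen \cite{Chen}, Ouimet and Tolosana-Delgado \cite{OT} showed that a Dirichlet kernel estimator has mean integrated squared error $O(n^{-4/(d+4)})$ and MIAE $O(n^{-2/(d+4)})$ at twice continuously differentiable densities. Bertin et al.\ \cite{BGKO} proved that it is minimax for a range of $L^p$ losses when the smoothness is at most two, and that it is not minimax for higher smoothness. Baraket et al.\ \cite{BDKLO} treated missing data and listed structural zeros among the remaining problems. These results concern particular estimators.

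Subcompositional coherence is a founding principle of the log-ratio approach \cite{Ait}. Greenacre \cite{Gre} proposed measuring departures from it, and Greenacre et al.\ \cite{GGBEQ} argued from case studies that approximate coherence is enough in practice. Our measure of incoherence differs from theirs, since it applies to estimated laws. We know of no earlier result on the effect of either exact or approximate coherence on rates of estimation.

Lower bounds that hold at every density go back to Devroye and Penrod \cite{DP}, who treated non-negative convolution kernels; see also \cite{DG}. Here the kernel form is a conclusion. The closest structural results come from opinion pooling. A pooling rule that commutes with marginalization is linear \cite{AW,McC}, and adding a Bayesian updating requirement leaves only dictatorships \cite{Gen}. Our computation of first moments is the argument of \cite{AW,McC}, and Theorem~\ref{thm:structure}(ii) can be read as a randomized analogue of the dictatorship theorem.

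Normalized stable laws are classical \cite{Lam,King}. So is their invariance under merging and under restriction; see \cite{Pit}, and \cite{SVW} for the related study of thinning. Our lower bound does not need a classification of laws with these invariances. We also use an operator of Goodman and Sharma \cite{GS}, and bias reduction by combining bandwidths, as in Schucany and Sommers \cite{SS}.

\section{Coherent procedures: definitions and examples}\label{sec:def}

Write $[D]=\{1,\dots,D\}$ and $\Delta_D=\{x\in[0,1]^D:\sum_i x_i=1\}$, and let $x(A)=\sum_{i\in A}x_i$. A surjection $\pi:[D]\to[D']$ defines an amalgamation, and a non-empty set $A\subseteq[D]$ defines a subcomposition:
\[
\pi x=\big(x(\pi^{-1}\{l\})\big)_{l\in[D']},\qquad \sigma_Ax=\big(x_i/x(A)\big)_{i\in A}\quad\text{if }x(A)>0.
\]
Permutations of the parts count as amalgamations. Both maps act on a sample $\bx=(x^1,\dots,x^n)$ one observation at a time.

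Fix $n$. A \emph{procedure} $T$ assigns a probability measure $T(\bx)$ on $\Delta_D$ to every sample $\bx\in\Delta_D^n$ with positive entries, for every $D$. We require that $T(\bx)$ not depend on the order of the observations. The first coherence condition is
\begin{equation}\tag{A}\label{A}
T(\bx)\circ\pi^{-1}=T(\pi\bx)\quad\text{for all }\bx\text{ and }\pi.
\end{equation}
The \emph{incoherence} of $T$ is
\[
\delta(T)=\sup_{D,\,\bx,\,A,\,B}\Big|T(\bx)\{y:y(A)>0,\ \sigma_Ay\in B\}-T(\sigma_A\bx)(B)\Big|\in[0,1],
\]
where $B$ ranges over Borel sets. We call $T$ \emph{coherent} if \eqref{A} holds and $\delta(T)=0$. The \emph{kernel} of $T$ is $K(x)=T(x,\dots,x)$, and $T$ is a \emph{kernel procedure} if
\begin{equation}\label{eq:kernel}
T(\bx)=\frac1n\sum_{j=1}^nK(x^j).
\end{equation}

We use three kernels. Each is defined on the closed simplex.

\medskip\noindent\emph{The stable kernel.} Let $h>0$ and $\alpha=1/(1+h)$. Let $S_1,\dots,S_D$ be independent with $\EE e^{-tS_i}=e^{-t^\alpha}$, and put
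\begin{equation}\label{eq:stable}
s_i=\log S_i+h\log(1+1/h),\qquad V_i=x_i^{1+h}e^{s_i},\qquad V=\sum_iV_i.
\end{equation}
Define $K_h(x)$ as the law of $(V_i/V)_{i\in[D]}$. The centering in $s_i$ cancels here and matters only for the next kernel. By stability, $x_1^{1+h}S_1+x_2^{1+h}S_2$ has the law of $(x_1+x_2)^{1+h}S_1$, which gives \eqref{A}. Rescaling $x$ does not change $V_i/V$, which gives $\delta=0$. Thus $K_h$ yields a coherent procedure. For two parts, it is the generalized arcsine law of Lamperti \cite{Lam}. For $k\ge1$, set
\begin{equation}\label{eq:signed}
T^{(k)}_h(\bx)=\frac1n\sum_{j=1}^n\sum_{l=1}^k(-1)^{l-1}\binom kl K_{lh}(x^j).
\end{equation}
For $k=1$, this is the kernel procedure of $K_h$. For $k\ge2$, it is a signed measure of mass one, which still commutes with both operations.

\medskip\noindent\emph{The truncated stable kernel.} Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<h\le\tau\le1$, let $K_{h,\tau}(x)$ be the law of $(V_i/V)_i$ after reweighting by
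\begin{equation}\label{eq:weight}
w=\chi(\tau^{-1}\log V)/c_{h,\tau},\qquad c_{h,\tau}=\EE\chi(s_1/\tau).
\end{equation}
We have $\EE w=1$, because $\log V$ has the law of $s_1$ for every $x$. Amalgamation leaves $V$ unchanged, so the kernel procedure $T_{h,\tau}$ satisfies \eqref{A}.

\medskip\noindent\emph{The resampled Dirichlet kernel.} Draw $N\sim\Mult(m,x)$ and then $Y\sim\Dir(N)$, with $Y_i=0$ when $N_i=0$. The law of $Y$ is the kernel of the operator in \cite{GS}. Its kernel procedure $T^{\Dir}_m$ satisfies \eqref{A}, by the aggregation properties of the multinomial and Dirichlet laws. Here $1/m$ plays the role of the bandwidth $b$ in \cite{OT}.

\medskip
For $\emptyset\ne F\subseteq[D]$, let $\Delta_F^\circ$ be the open face on which exactly the parts in $F$ are positive. A law $P$ on $\Delta_D$ is \emph{stratified} if its restriction to each open face has a density with respect to Lebesgue measure on that face. Atoms at the vertices are allowed. Put $p_F=P(\Delta_F^\circ)$, and define the \emph{dimension} of $P$ by $d=\max\{|F|-1:p_F>0\}$. An ordinary density on $\Delta_D$ has $d=D-1$. For an i.i.d.\ sample $\bX$ from $P$, the risk is
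\[
R(T,P)=\EE\|T(\bX)-P\|,
\]
where $\|\cdot\|$ is the total variation norm. For densities, this is the MIAE. Theorem~\ref{thm:structure}(i) shows that the risk is well defined under \eqref{A}, even when the sample contains zeros.

\section{Main results}\label{sec:main}

Throughout, $P$ is stratified of dimension $d\ge1$. If $p_F>0$ and $q=|F|-1\ge1$, let $g_F$ be the density on $\R^q$ of the additive log-ratios of the parts in $F$, conditionally on $\Delta_F^\circ$. Each result specifies which of the following assumptions it needs.
\begin{itemize}
\item[(C)] The covariance matrix of $P$ is not a multiple of $\mathrm{diag}(\mu)-\mu\mu^\top$, where $\mu$ is the mean of $P$.
\item[(H$_k$)] For some $a\in(0,1]$ and $L<\infty$, every $g_F$ satisfies $\sum_{|\gamma|\le k}\|e^{a|z|_1}\partial^\gamma g_F\|_2\le L$.
\item[(H$_{\rm c}$)] Every $g_F$ is twice continuously differentiable with compact support.
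\end{itemize}
Assumption (H$_k$) holds if each face density has the form $\phi(x)\prod_{i\in F}x_i^{a_i-1}$, where $a_i>0$ and $\phi$ has bounded derivatives up to order $k$. Indeed, the inverse log-ratio map $x(z)$ has bounded derivatives and Jacobian $\prod_ix_i$, and $\min_ix_i\le e^{-|z|_\infty}$. So (H$_k$) allows densities that are unbounded at the boundary.

We write $|\cdot|$ for the maximum norm and $\nu\varphi$ for $\int\varphi\rd\nu$. The letters $c,C$ denote positive constants that may change from line to line. They never depend on $n$, on the procedure or on its tuning parameters.

\begin{theorem}[Structure]\label{thm:structure}
Let $T$ satisfy \eqref{A}, let $K$ be its kernel, and let $\delta=\delta(T)$.
\begin{itemize}
\item[(i)] $T$ is continuous for the weak topology. It has exactly one extension to samples with zeros that satisfies \eqref{A}, and this extension is continuous.
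\item[(ii)] If $T$ is coherent, then it is a kernel procedure, and $K(x)$ is carried by the open face containing $x$.
\item[(iii)] There is $\e\in[0,1]$ such that every $K(x)$ has mean $x$ and covariance $\e\{\mathrm{diag}(x)-xx^\top\}$. With $C_0=110^2$,
\begin{equation}\label{eq:weak}
K(x)\{y:|y_i-x_i|>r\}\le C_0\,\frac{\sqrt{\e(\e+\delta)}}{r}\qquad\text{for all }x,\ i\text{ and }r>0.
\end{equation}
\end{itemize}
\end{theorem}

Inequality \eqref{eq:weak} is the source of the loss. A Dirichlet kernel with variance of order $\e$ has width $\sqrt\e$. A coherent kernel with the same variance has width $O(\e)$, so it smooths much less for the same bias. Define
\[
r_n(\delta)=\min\Big\{n^{-1/(d+2)},\ \big(n\delta^{d/2}\big)^{-2/(d+4)}\Big\},\qquad 0\le\delta\le1.
\]
Thus $r_n(0)=n^{-1/(d+2)}$ and $r_n(1)=n^{-2/(d+4)}$.

\begin{theorem}[Lower bound at every target]\label{thm:lower}
There is $c_P>0$ such that, for every $n$ and every procedure $T$ satisfying \eqref{A},
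\[
R(T,P)\ge c_P\,r_n(\delta(T)),
\]
provided that $T$ is a kernel procedure or that $P$ satisfies {\rm(C)}. In particular:
\begin{itemize}
\item[(i)] at every $P$, every coherent procedure has risk at least $c_P\,n^{-1/(d+2)}$;
\item[(ii)] under {\rm(C)}, every procedure satisfying \eqref{A} has risk at least $c_P\,n^{-2/(d+4)}$.
\end{itemize}
\end{theorem}

The procedure may be chosen with full knowledge of $P$. For a target with $D$ parts, the proof uses amalgamations of at most $3D+1$ parts and subcompositions of at most three parts. For densities, (i) and the Cauchy--Schwarz inequality bound the mean integrated squared error below by $c\,n^{-2/(d+2)}$. Letting the data select the kernel or the bandwidth from a large list does not help.

\begin{corollary}[Data-driven selection]\label{cor:select}
If $T_1,\dots,T_N$ are coherent and $\log N\le c_P^2\,n^{d/(d+2)}/8$, then
\[
\EE\min_{l\le N}\|T_l(\bX)-P\|\ge\tfrac12c_P\,n^{-1/(d+2)}.
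\]
\end{corollary}

The next two theorems show that the lower bounds are sharp.

\begin{theorem}[Stable kernels]\label{thm:stable}
Let $k\ge1$. If $h\to0$ and $nh^d\to\infty$, then $\|T_h^{(k)}(\bX)-P\|\to0$ almost surely. Under {\rm(H$_k$)}, for $0<h\le1/k$,
\begin{equation}\label{eq:upper}
R(T_h^{(k)},P)\le C\bigg\{h^k+\sum_F\Big(\frac{p_F}{n\,h^{|F|-1}}\Big)^{1/2}\bigg\},
\end{equation}
where $C$ depends only on $d,k,a,L$, and not on $D$. The choice $h\asymp n^{-1/(2k+d)}$ gives risk $O(n^{-k/(2k+d)})$.
\end{theorem}

This is the classical minimax rate for $k$ derivatives in dimension $d$; see, e.g., \cite{BGKO}. With $k=1$, Theorems~\ref{thm:lower} and~\ref{thm:stable} show that the best coherent risk is of exact order $n^{-1/(d+2)}$ at every target satisfying (H$_1$).

\begin{theorem}[Truncated stable and Dirichlet kernels]\label{thm:trunc}
\leavevmode
\begin{itemize}
\item[(i)] There is an absolute constant $C_1\ge1$ such that $\delta(T_{h,\tau})\le C_1h/\tau$. Under {\rm(H$_{\rm c}$)},
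\[
R(T_{h,\tau},P)\le C\big\{h\tau+(nh^d)^{-1/2}\big\}.
\]
\item[(ii)] If each face density is twice continuously differentiable on the closed face, then
\[
R(T_m^{\Dir},P)\le C\big\{m^{-1}+n^{-1/2}m^{d/4}\big\}.
\]
This is $O(n^{-2/(d+4)})$ for $m\asymp n^{2/(d+4)}$.
\end{itemize}
\end{theorem}

\begin{corollary}[The price of coherence]\label{cor:price}
Assume {\rm(H$_{\rm c}$)} and {\rm(C)}. Uniformly in $n\ge1$ and $\delta\in[0,1]$,
\[
\inf\big\{R(T,P):T\text{ satisfies \eqref{A} and }\delta(T)\le\delta\big\}\asymp r_n(\delta).
\]
If the infimum is restricted to kernel procedures, {\rm(C)} is not needed.
\end{corollary}

An incoherence below $n^{-1/(d+2)}$ thus brings no gain in rate, and the usual rate requires an incoherence bounded away from zero.

\begin{remark}
Consider four properties: non-negativity, commutation with amalgamation, commutation with subcomposition, and the rate $n^{-2/(d+4)}$ at smooth targets. No estimator has all four, and any three are compatible. Omitting them in the order listed, examples are $T_h^{(2)}$, the isotropic logistic-normal kernel estimator (a Gaussian kernel estimator in log-ratios), $T_m^{\Dir}$, and $T_h^{(1)}$.
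\end{remark}

\begin{remark}
Assumption (C) cannot simply be deleted from Theorem~\ref{thm:lower}(ii). The procedure $\Dir(\theta\bar x)$, where $\bar x$ is the sample mean, satisfies \eqref{A} and has risk $O(n^{-1/2})$ at each Dirichlet law with total parameter $\theta$. Note that (C) requires $D\ge3$. Also, $\delta(T)$ is a worst case over samples. On typical samples, any consistent procedure is approximately coherent. We claim no lower bound for procedures that violate \eqref{A}.
\end{remark}

\section{Case study: implications for minerals processing}\label{sec:case}

We do not reanalyze the flotation data of \cite{OT}, but their structure illustrates the results. More than 99.8\% of the particles contain at most three minerals. The law of such data has no density on the full simplex, and the zeros were shifted by a small constant in \cite{OT} before smoothing.

The estimator \eqref{eq:signed} can be applied directly to all 25 minerals. Pure particles stay at the vertices, and particles with two minerals are smoothed along their edge. Merging the minerals and extracting a ternary diagram then gives exactly the estimate obtained from the ternary data with the same $h$. Discarding the particles that contain none of the three groups corresponds to conditioning the estimate on a positive total for those groups.

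For a law carried by faces with at most three parts, $d=2$ whatever the number of minerals. Under the smoothness assumptions above, the best coherent non-negative estimate converges at the rate $n^{-1/4}$. The resampled Dirichlet kernel improves this to $n^{-1/3}$, but its ternary diagrams depend on the order of the operations. The estimate $T_h^{(2)}$ has the rate $n^{-1/3}$ and no such dependence, but it can be negative.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:structure}}

It is convenient to describe a sample by its columns $v_i=(x_i^1,\dots,x_i^n)$, which sum to $\mathbf1=(1,\dots,1)$. We write $T[v_1,\dots,v_D]$ for the estimate and $Y$ for a draw from it. Inequalities between columns are coordinatewise. The method is to realize several samples as amalgamations of one sample with more parts, which couples their estimates.

\medskip\noindent\emph{Proof of (i).} Let $m(v)=\EE Y_1$ under $T[v,\mathbf1-v]$. Applying \eqref{A} to $T[u,v,\mathbf1-u-v]$ gives $m(u+v)=m(u)+m(v)$. A non-negative additive function on a box with a corner at the origin is linear. By symmetry in the observations and the identity $m(v)+m(\mathbf1-v)=1$, we get, for any number of parts,
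\begin{equation}\label{eq:mean}
\EE Y_i=\frac1n\sum_{j=1}^nx_i^j.
\end{equation}

Suppose that one sample arises from another by moving a positive vector $u$ from one column to another. Both are amalgamations of a sample in which $u$ is a separate column. Their estimates can therefore be coupled at expected distance $m(u)\le|u|$. Any $\bx$ can be turned into any $\tilde\bx$ by such moves. For a small $t>0$, first move $(v_i-\tilde v_i)_++t\mathbf1$ from each column $i<D$ to column $D$, and then move $(\tilde v_i-v_i)_++t\mathbf1$ back. Letting $t\to0$ shows that $T$ is $2D$-Lipschitz for the Wasserstein distance $W_1$. Hence it extends continuously to $\Delta_D^n$, and \eqref{A} and \eqref{eq:mean} persist. The same argument with $t=0$ shows that any extension satisfying \eqref{A} is continuous, so the extension is unique. The loss is lower semicontinuous in $\bx$, and hence measurable.

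\medskip\noindent\emph{Second moments.} Let $b(u,v)=\EE Y_1Y_2$ under $T[u,v,\mathbf1-u-v]$. Samples with four parts show that $b$ is additive in each argument. It is non-negative, so it is bilinear with non-negative coefficients. By symmetry, we may write
\begin{equation}\label{eq:second}
b(u,v)=\frac{1-\e-\eta}{n}\sum_ju_jv_j+\frac{\eta}{n(n-1)}\sum_{j\ne l}u_jv_l,
\end{equation}
with $\eta\ge0$ and $\e+\eta\le1$. If $n=1$, we omit the last term and set $\eta=0$. Since $b(\mathbf1/2,\mathbf1/2)\le1/4$, we have $\e\ge0$. Under $K(x)$, \eqref{eq:second} gives $\EE Y_iY_l=(1-\e)x_ix_l$ for $i\ne l$. Together with \eqref{eq:mean} and $\sum_iY_i=1$, this proves the moment formulas in (iii).

Let $e_1=(1,0,\dots,0)\in\R^n$. If $W$ is the first coordinate under $T[e_1,\mathbf1-e_1]$, then
\begin{equation}\label{eq:W}
\EE W(1-W)=\eta/n.
\end{equation}
For a kernel procedure, $W\in\{0,1\}$, so $\eta=0$. In general, $\eta$ controls the departure from \eqref{eq:kernel}.

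\begin{lemma}[Influence of one observation]\label{lem:influence}
If $\varphi$ is $\Lambda$-Lipschitz, and $\bx,\tilde\bx$ differ only in observation $j$, then
\[
\Big|T(\bx)\varphi-T(\tilde\bx)\varphi-\frac1n\big\{K(x^j)\varphi-K(\tilde x^j)\varphi\big\}\Big|\le\frac{6\Lambda\eta}{n}.
\]
\end{lemma}

\begin{proof}
Take $j=1$. Form the sample with $2D$ parts whose observations are $(x^1,0)$ and $(0,x^l)$, $l\ge2$. Let $(Y',Y'')$ be a draw from its estimate, and let $W=\sum_iY_i'$. Then $Y=Y'+Y''$ has law $T(\bx)$, and $W$ satisfies \eqref{eq:W}. Write $Y=WU'+(1-W)U''$, where $U',U''\in\Delta_D$ are the normalized blocks, chosen arbitrarily when a block vanishes. Since $|Y-U'|\le1-W$ and $|Y-U''|\le W$,
\begin{equation}\label{eq:split}
\big|\EE\varphi(Y)-\EE W\varphi(U')-\EE(1-W)\varphi(U'')\big|\le2\Lambda\eta/n.
\end{equation}
Amalgamating the first block shows that $\EE(1-W)\varphi(U'')$ does not depend on $x^1$. Amalgamating the second shows that $\EE W\varphi(U')$ depends only on $x^1$.

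We may therefore evaluate $\EE W\varphi(U')$ when all observations equal $x^1$. It is within $\Lambda\eta/n$ of $\EE W\varphi(Y)$. Let $\beta(J)$ be the value of $\EE W\varphi(Y)$ when the observations in $J\subseteq[n]$ are placed in the first block and the others in the second. Samples with three blocks show that $\beta$ is additive. It is symmetric, and $\beta([n])=K(x^1)\varphi$. Hence $\beta(\{1\})=K(x^1)\varphi/n$.

By \eqref{eq:split}, $T(\bx)\varphi-K(x^1)\varphi/n$ is thus within $3\Lambda\eta/n$ of a quantity that does not depend on $x^1$. The lemma follows.
\end{proof}

\noindent\emph{Proof of (ii).} Since $\delta=0$, taking singletons for $A$ shows that positive samples give positive draws. Now let $\bx$ be any sample for which $v=(x^j(A))_j$ is positive. Then $Y(A)$ has the law of $Y_1+Y_2$ under $T[v/2,v/2,\mathbf1-v]$. There, $Y_1$ has the same law as under the positive sample $[v/2,\mathbf1-v/2]$. So $Y(A)>0$ almost surely. With \eqref{eq:mean}, this proves the claim about faces. By the continuous mapping theorem, it also extends the identity $T(\bx)\circ\sigma_A^{-1}=T(\sigma_A\bx)$ to such samples.

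Apply this identity to $T[te_1,\mathbf1-e_1,(1-t)e_1]$ and $A=\{1,2\}$, with $0<t<1$. The subcomposition of the sample is $[e_1,\mathbf1-e_1]$ for every $t$, so $Y_1/(Y_1+Y_2)$ has the law of $W$ in \eqref{eq:W}. On the other hand, $Y_2$ has the law of $1-W$, and $\EE Y_1=t/n$. For any $u>0$,
\[
\frac\eta n=\EE\frac{Y_1Y_2}{(Y_1+Y_2)^2}\le\PP(0<1-W<u)+\frac{t}{nu}.
\]
Let $t\to0$ and then $u\to0$ to get $\eta=0$. By Lemma~\ref{lem:influence}, $T(\bx)-n^{-1}\sum_jK(x^j)$ does not depend on $\bx$. It vanishes when all observations are equal, which proves \eqref{eq:kernel}.

\medskip\noindent\emph{Proof of \eqref{eq:weak}.} We may assume that $\e>0$. Put $\rho=\sqrt{\e(\e+\delta)}$ and $\theta=\rho/\e=(\e+\delta)/\rho$. For a random variable $U$, let
\[
[U]_r=\{\EE\min(U^2,r^2)\}^{1/2}.
\]
This functional is subadditive, and $[U/2]_r=[U]_{2r}/2$. Let $B_t$ be the first coordinate under $K(t,1-t)$, and let $Z_t=Y_1-Y_2$ under $K(t/2,t/2,1-t)$. Note that $\EE Z_1^2=\e$. We bound $Z_t$ for small $t$ by using subcompositions, and pass to large $t$ by using amalgamations.

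\emph{Step 1: small parts.} For a bounded function $H\ge0$, consider $\EE H(Y_1)Y_2$ under $K(x_1,u,1-x_1-u)$. It is non-negative and additive in $u$, hence linear. Evaluating at $u=1-x_1$ gives $\EE[Y_2\mid Y_1]=u(1-Y_1)/(1-x_1)$. Under $K(t/2,t/2,1-t)$, this is at most $t$, so $\PP(Y_2\le2t\mid Y_1)\ge1/2$.

Let $U=(Y_1-Y_2)/(Y_1+Y_2)$, with $0/0=0$. If $0\le H\le1$ and $H(0)=0$, the definition of $\delta$ gives $\EE H(U)\le\EE H(Z_1)+\delta$. Therefore
\[
\PP(Y_1>4t)\le2\,\PP(Y_1>4t,\ Y_2\le2t)\le2\,\PP(U\ge1/3)\le18\e+2\delta.
\]
The same bound holds for $Y_2$. If neither variable exceeds $4t$, then $|Z_t|\le8t|U|$. Hence
\[
[Z_t]_r^2\le r^2(36\e+4\delta)+64t^2\e+r^2\delta\le36r^2(\e+\delta)+64t^2\e.
\]
For $t\le1$ with $\theta r\le t\le2\theta r$, this gives
\begin{equation}\label{eq:Z}
[Z_t]_r^2\le164\,\rho rt.
\end{equation}

\emph{Step 2: doubling.} Let $t\le1/2$. Under $K(t/2,t/2,t/2,t/2,1-2t)$, both $U=Y_1-Y_2$ and $U'=Y_3-Y_4$ have the law of $Z_t$. Both $U+U'$ and $U-U'$ have the law of $Z_{2t}$. By concavity of $u\mapsto\min(u,r^2)$,
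\[
[Z_{2t}]_r^2\le\EE\min(U^2+U'^2,r^2)\le2[Z_t]_r^2.
\]
So \eqref{eq:Z} holds whenever $\theta r\le t\le1$.

\emph{Step 3: binary expansion.} Let $N_r(t)=[B_t-t]_r$. Under $K(t,t,1-2t)$, we have $2(Y_1-t)=(Y_1+Y_2-2t)+(Y_1-Y_2)$. Thus
\[
2N_r(t)\le N_{2r}(2t)+[Z_{2t}]_{2r}.
\]
Since $N_r(1)=0$, induction on $l$ and \eqref{eq:Z} give $N_r(2^{-l})\le13\,l\,2^{-l/2}\sqrt{\rho r}$ whenever $\theta r\le2^{-l}$.

Kernels with three parts show that $N_r(t+t')\le N_r(t)+N_r(t')$. Expand $x_i$ in base two. The terms smaller than $\theta r$ have a sum $t\le2\theta r$, and $N_r(t)^2\le\e t\le2\rho r$. Consequently,
\[
N_r(x_i)\le\Big(13\sum_{l\ge1}l\,2^{-l/2}+\sqrt2\Big)\sqrt{\rho r}\le110\sqrt{\rho r}.
\]
The probability in \eqref{eq:weak} is at most $N_r(x_i)^2/r^2$, which completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Keep $\e,\eta,\delta,\rho$ as above and write $R=R(T,P)$. Constants may depend on $P$. A small bias forces $\e$ and $\eta$ to be small. The estimate must then follow the fluctuations of the sample on small cubes.

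\medskip\noindent\emph{The bias.} For $X\sim P$, put $H_A=\EE X(A)\{1-X(A)\}$ and $V_A=\mathrm{Var}\,X(A)$. Let $\varphi(y)=y(A)\{1-y(A)\}$. By \eqref{eq:second} and the independence of the observations,
\[
\EE\,T(\bX)\varphi=(1-\e-\eta)H_A+\eta(H_A+V_A).
\]
Since $P\varphi=H_A$, we obtain $|\eta V_A-\e H_A|\le R$ for every $A$. Some $H_A$ is positive, because $d\ge1$. For a kernel procedure, $\eta=0$, and so
\begin{equation}\label{eq:bias}
\e+\eta\le CR.
\end{equation}
If the vectors $(V_A,H_A)$ are all collinear, then $V_A=\kappa\,\mu(A)\{1-\mu(A)\}$ for a constant $\kappa$. Taking sets with one and two elements shows that (C) then fails. Under (C), two of these vectors are therefore linearly independent, and \eqref{eq:bias} holds again.

\medskip\noindent\emph{The fluctuations.} We claim that there is $h_0=h_0(P)>0$ such that
\begin{equation}\label{eq:fluct}
R\ge c\,(1+nh^d)^{-1/2}\qquad\text{if }0<h\le h_0\text{ and }h\ge4C_0D\rho+12\eta.
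\end{equation}
Restrict $P$ to a subset of a $d$-dimensional face on which its density is bounded. This gives a measure $\nu\le P$ of mass $\nu_0>0$ that assigns at most $Ch^d$ to every cube of side $h$.

Partition $\R^D$ into cubes $Q$ of side $h$, and set $\varphi_Q(y)=\min\{1,(2-\mathrm{dist}(y,Q)/h)_+\}$. Each $\varphi_Q$ is $(1/h)$-Lipschitz, and $\sum_Q\varphi_Q\le5^D$. Hence
\begin{equation}\label{eq:sum}
R\ge5^{-D}\sum_Q\EE|T(\bX)\varphi_Q-P\varphi_Q|.
\end{equation}
Fix $Q$, and let $Q'$ be the set of points at distance more than $3h$ from it. For $h_0$ small, $P(Q')\ge\nu_0/2$. If $x\in Q$ and $\tilde x\in Q'$, then \eqref{eq:weak} gives
\[
K(x)\varphi_Q-K(\tilde x)\varphi_Q\ge1-2C_0D\rho/h.
\]
By Lemma~\ref{lem:influence}, moving one observation from $Q'$ to $Q$ increases $T(\bx)\varphi_Q$ by at least $1/(2n)$, whatever the other observations are.

Generate each observation by drawing two independent points from $P$ and selecting one with a fair coin. Call a pair active if it has one point in $Q$ and one in $Q'$. The number $M$ of active pairs is binomial, with $\EE M\ge n\nu_0\nu(Q)$. For an active pair, let $\omega_j=1$ if the point in $Q$ is selected, and $\omega_j=-1$ otherwise. Put $\Sigma=\sum_j\omega_j$.

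Condition on the pairs and on the coins of the inactive pairs, and write $\EE'$ for the conditional expectation. Both $T(\bX)\varphi_Q-\Sigma/(4n)$ and $\mathrm{sgn}\,\Sigma$ are non-decreasing functions of the independent signs $\omega_j$. By Harris's inequality \cite{Har}, their covariance is non-negative. Since $\EE'\mathrm{sgn}\,\Sigma=0$,
\[
\EE'|T(\bX)\varphi_Q-P\varphi_Q|\ge\EE'\big[T(\bX)\varphi_Q\,\mathrm{sgn}\,\Sigma\big]\ge\frac{\EE'|\Sigma|}{4n}\ge\frac{\sqrt{M/3}}{4n}.
\]
The last step uses H\"older's inequality in the form $\EE|U|\ge(\EE U^2)^{3/2}(\EE U^4)^{-1/2}$. Applied to $U=\sqrt M$, the same inequality gives
\[
\EE\sqrt M\ge\frac{\EE M}{\sqrt{1+\EE M}}\ge\frac{n\nu_0\nu(Q)}{\sqrt{1+Cnh^d}}.
\]
Summing over $Q$ in \eqref{eq:sum} proves \eqref{eq:fluct}.

\medskip\noindent\emph{Conclusion.} Let $u>R$. By \eqref{eq:bias}, $h=C\sqrt{u(u+\delta)}$ satisfies the last condition in \eqref{eq:fluct} if $C$ is large. If $h>h_0$, then $u\ge c$. If $h\le h_0$ and $nh^d\le1$, then \eqref{eq:fluct} gives $u\ge c$ as well. In the remaining case,
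\[
n\,u^2\{u(u+\delta)\}^{d/2}\ge c.
\]
This yields $u\ge c\,n^{-1/(d+2)}$ if $u\ge\delta$, and $u\ge c\,(n\delta^{d/2})^{-2/(d+4)}$ if $u<\delta$. Letting $u\downarrow R$ proves the bound. Statement (i) follows from Theorem~\ref{thm:structure}(ii), and (ii) follows from $\delta\le1$. \qed

\subsection{Proof of Corollary~\ref{cor:select}}

By \eqref{eq:kernel}, changing one observation changes each loss by at most $2/n$. By the bounded differences inequality \cite{McD}, each centered loss is sub-Gaussian with variance proxy $1/n$. The expected minimum is therefore at least $\min_lR(T_l,P)-\sqrt{2(\log N)/n}$. Now apply Theorem~\ref{thm:lower}(i). \qed

\subsection{Proof of Theorem~\ref{thm:stable}}

The kernel preserves open faces, so we treat them separately. A vertex contributes at most $(p_F/n)^{1/2}$. Fix a face with $q+1\ge2$ parts and write $g=g_F$. The total variation norm is unchanged by passing to log-ratios. In these coordinates, $K_{\lambda-1}$ sends $z$ to $\lambda z+\zeta$, where $\zeta_i=s_i-s_{q+1}$.

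For $\xi\in\mathbb C^q$, let $\hat g(\xi)=\int e^{\xi\cdot z}g(z)\rd z$ and $u=(\xi_1,\dots,\xi_q,-\sum_i\xi_i)$. The Mellin transform $\EE S^u=\Gamma(1-u/\alpha)/\Gamma(1-u)$, valid for $\re u<\alpha$, gives
\[
G_\lambda(\xi):=\EE e^{\xi\cdot\zeta}=\prod_{i=1}^{q+1}\frac{\Gamma(1-\lambda u_i)}{\Gamma(1-u_i)}.
\]
We take $\re\xi$ in the finite set $\mathcal V=\{\pm a/(8d)\}^q$, so that $|\re u_i|\le1/8$. Applying the Cauchy--Schwarz inequality on each orthant, and then Plancherel's theorem, gives
\begin{equation}\label{eq:planch}
\|f\|_1\le C\sum_{v\in\mathcal V}\|e^{v\cdot z}f\|_2\le C\sum_{v\in\mathcal V}\|\hat f(v+\ii\,\cdot)\|_2.
\end{equation}

\begin{lemma}\label{lem:gamma}
For $1\le\lambda\le2$, $\re\xi\in\mathcal V$ and $0\le j\le k$,
\[
|G_\lambda(\xi)|\le Ce^{-c(\lambda-1)|\xi|},\qquad|\partial_\lambda^jG_\lambda(\xi)|\le C(1+|\xi|)^j.
\]
\end{lemma}

\begin{proof}
Let $\ell(\lambda)=\log G_\lambda(\xi)$, with $\ell(1)=0$, and put $\Omega=1+|\xi|$. On the half-plane $\re y\ge1/2$, the digamma function satisfies $\psi(y)=\log y+O(|y|^{-1})$ and $\psi^{(j)}(y)=O(|y|^{-j})$ for $j\ge1$; see \cite[Chapter~6]{AS}. Also, $|1-\lambda u_i|\asymp1+|u_i|$. Because $\sum_iu_i=0$,
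\[
\ell'(\lambda)=-\sum_iu_i\psi(1-\lambda u_i)=-\sum_iu_i\log\frac{1-\lambda u_i}{\Omega}+O(1).
\]
The function $t|\log t|$ is bounded on bounded intervals, so $|\ell'|\le C\Omega$. For $j\ge2$, we have $\ell^{(j)}=\sum_i(-u_i)^j\psi^{(j-1)}(1-\lambda u_i)=O(\Omega)$. With $t_i=|\mathrm{Im}\,u_i|$,
\[
\re\ell'(\lambda)=-\sum_it_i\arctan\frac{\lambda t_i}{1-\lambda\re u_i}+O(1+\log\Omega)\le C-c|\xi|.
\]
Integrating from $1$ to $\lambda$ gives the first bound. Differentiating $G_\lambda=e^{\ell(\lambda)}$ gives the second.
\end{proof}

\noindent\emph{The bias.} Let $\Phi(\lambda)=\hat g(\lambda\xi)G_\lambda(\xi)$. On the chosen face, the transform of the bias is $-p_F$ times
\[
\sum_{l=0}^k(-1)^l\binom kl\Phi(1+lh)=(-1)^k\int_{[0,h]^k}\Phi^{(k)}(1+t_1+\dots+t_k)\rd t.
\]
By Lemma~\ref{lem:gamma} and Leibniz's rule,
\[
|\Phi^{(k)}(\lambda)|\le C(1+|\xi|)^k\sum_{|\gamma|\le k}\big|\widehat{z^\gamma g}(\lambda\xi)\big|.
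\]
The $L^2$ norm of the right-hand side on $v+\ii\R^q$ is bounded by a constant times the sum of the Sobolev $H^k$ norms of $e^{\lambda v\cdot z}z^\gamma g$. These are at most $CL$, by (H$_k$) and $\lambda|v|\le a/4$. By Minkowski's inequality and \eqref{eq:planch}, the bias has $L^1$ norm at most $Cp_Fh^k$.

\medskip\noindent\emph{The variance.} Let $\kappa_\lambda(z,\cdot)$ be the density of $\lambda z+\zeta$, and let $Z\sim g$. For $1+h\le\lambda\le2$, Lemma~\ref{lem:gamma} gives
\begin{equation}\label{eq:var}
\EE\int e^{2v\cdot y}\kappa_\lambda(Z,y)^2\rd y=\frac{\EE e^{2\lambda v\cdot Z}}{(2\pi)^q}\int|G_\lambda(v+\ii t)|^2\rd t\le Ch^{-q}.
\end{equation}
The estimate is an average of $n$ independent terms, each of which charges the face with probability $p_F$. By \eqref{eq:planch}, its expected $L^1$ distance from its mean on that face is at most $C\{p_F/(nh^q)\}^{1/2}$. Summing over the faces proves \eqref{eq:upper}.

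\medskip\noindent\emph{Consistency.} Any stratified $P$ can be approximated in norm by a law $P'$ that satisfies (H$_k$) and has the same weights $p_F$. Coupling the two samples gives
\[
R(T_h^{(k)},P)\le R(T_h^{(k)},P')+2^k\|P-P'\|.
\]
So the risk tends to zero. Changing one observation changes the loss by at most $2^{k+1}/n$. The bounded differences inequality and the Borel--Cantelli lemma now give almost sure convergence. \qed

\subsection{Proof of Theorem~\ref{thm:trunc}}

We first record some bounds for the variable $s=s_1$ in \eqref{eq:stable}.

\begin{lemma}\label{lem:s}
For $0<h\le\tau\le1$, we have $\EE s_-^4\le24h^4$, $c_{h,\tau}\ge1/16$, and $\EE\min(s^2,\tau^2)\le Ch\tau$ with $C$ absolute.
\end{lemma}

\begin{proof}
The Mellin transform gives $\EE e^{-s/h}=1$ and $\EE e^{-2s/h}=(2+2/h)(1+2/h)/(1+1/h)^2\le4$. Hence $\PP(s<-t)\le e^{-t/h}$, which proves the first bound. The Paley--Zygmund inequality gives $\PP(s\le h\log2)\ge1/16$, which proves the second. Together they give $\PP(|s|\le4h)\ge1/16-e^{-4}>0$.

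Let $s'$ be an independent copy of $s$, and let $\lambda=1+h$. For $t>0$,
\[
\EE\cos t(s-s')=\frac{|\Gamma(1-\ii\lambda t)|^2}{|\Gamma(1-\ii t)|^2}=\frac{\lambda\sinh\pi t}{\sinh\pi\lambda t}\ge e^{-\pi ht}.
\]
Since $\min(y^2,\tau^2)\le C\tau^3\int_0^{1/\tau}(1-\cos ty)\rd t$, we get $\EE\min\{(s-s')^2,\tau^2\}\le Ch\tau$. Restricting to the event $|s'|\le4h$ proves the last bound.
\end{proof}

\noindent\emph{Proof of (i).} By \eqref{eq:weight}, $c_{h,\tau}K_{h,\tau}(x)\le K_h(x)$. The two laws therefore differ by at most $1-c_{h,\tau}$ on every set, for any number of parts. Since $K_h$ is coherent, Lemma~\ref{lem:s} gives
\[
\delta(T_{h,\tau})\le2(1-c_{h,\tau})\le2\,\PP(s>\tau)\le C_1h/\tau.
\]
Moreover, $K_{h,\tau}\le16K_h$, so \eqref{eq:var} and the resulting variance bound remain valid. It remains to show that the bias on each face is $O(h\tau)$.

Fix a face as before, and a closed ball $\mathcal B\subset\R^q$ whose interior contains the support of $g$. Regard $V$ and $w$ as random functions of $z$, and put $v(z)=hz+\zeta$. The kernel moves $z$ to $z+v(z)$ with weight $w(z)$. Write $|s|=\max_i|s_i|$ and $N=\max_i(s_i)_-$. We have
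\[
\log V(z)=\log\sum_ix_i(z)\exp\{s_i+h\log x_i(z)\}.
\]
The first two derivatives of this function in $z$ are bounded on $\mathcal B$ by $C(h+|s|)$. For $|s|\le1$, this holds because the expression is smooth and vanishes at $(s,h)=0$. For $|s|>1$, it holds because these derivatives are bounded uniformly in $s$.

If $w$ is not identically zero on $\mathcal B$, then $V(z)\le e^{2\tau}$ at some $z\in\mathcal B$. The inequality $e^y\ge1+y$ then gives $\sum_ix_i(z)s_i\le C\tau$. Since the $x_i$ are bounded below on $\mathcal B$, the event $E=\{|s|\le C(\tau+N)\}$ occurs. It follows that $\|w\|_{C^2(\mathcal B)}\le C(1+N/\tau)^2\mathbf1_E$. On $E$, we have $|s|\le C\{\min(|s|,\tau)+N\}$. Thus, by Lemma~\ref{lem:s},
\begin{equation}\label{eq:moment}
\EE\big[(h+|s|)^2\|w\|_{C^2(\mathcal B)}\big]\le C\,\EE\big[h^2+\min(|s|^2,\tau^2)+N^2+N^4/\tau^2\big]\le Ch\tau.
\end{equation}

For $0\le t\le1$, the image of $(gw)(z)\rd z$ under $z\mapsto z+tv(z)$ has density
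\[
f_t(y)=(1+th)^{-q}\,(gw)\Big(\frac{y-t\zeta}{1+th}\Big).
\]
Differentiation gives $\partial_tf_t|_{t=0}=-\mathrm{div}(gwv)$ and $\|\partial_t^2f_t\|_1\le C(h+|s|)^2\|w\|_{C^2(\mathcal B)}$. The mean of the estimate on this face is $p_F\,\EE f_1$, while $\EE f_0=g$. Put $\bar v(z)=\EE[w(z)v(z)]$. Taylor's formula and \eqref{eq:moment} yield
\begin{equation}\label{eq:taylor}
\|\EE f_1-g+\mathrm{div}(g\bar v)\|_1\le Ch\tau.
\end{equation}

The drift $\bar v$ is small because the kernel preserves means. By \eqref{eq:mean}, $\EE[w(z)\{x(z+v(z))-x(z)\}]=0$. Expanding $x$ to second order gives
\[
x'(z)\bar v(z)=-\EE\bigg[w(z)\int_0^1(1-t)\,x''\big(z+tv(z)\big)[v(z),v(z)]\rd t\bigg].
\]
All derivatives of $x(\cdot)$ are bounded on $\R^q$. So the integral and its gradient are $O((h+|s|)^2)$ on $\mathcal B$. The matrix $x'(z)$ has a smooth left inverse, and \eqref{eq:moment} gives $\|\bar v\|_{C^1(\mathcal B)}\le Ch\tau$. With \eqref{eq:taylor}, this proves (i).

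\medskip\noindent\emph{Proof of (ii).} We may assume that $m\ge2(d+1)$. Vertices are treated as before. Fix a face of dimension $q\ge1$ with conditional density $f$, and consider only the observations on that face. Below, $\Mult(\cdot\mid\cdot)$ and $\Dir(\cdot\mid\cdot)$ denote the mass function and the density. The part of the kernel that stays in the open face has density
\[
\kappa(x,y)=\sum_{N\ge\mathbf1}\Mult(N\mid m,x)\,\Dir(y\mid N).
\]
We use the identities
\[
\Mult(N\mid m,x)=\frac{m!}{(m+q)!}\Dir(x\mid N+\mathbf1),\qquad
\Dir(y\mid N)=\frac{(m-1)!}{(m-q-1)!}\Mult(N-\mathbf1\mid m-q-1,y).
\]
They give $\int f(x)\kappa(x,y)\rd x=\{1+O(1/m)\}\,\EE f(\Xi)$, where $N-\mathbf1\sim\Mult(m-q-1,y)$ and $\Xi\mid N\sim\Dir(N+\mathbf1)$. Uniformly in $y$, we have $\EE\,\Xi=y+O(1/m)$ and $\EE|\Xi-y|^2=O(1/m)$. By Taylor's formula, the integral equals $f(y)+O(1/m)$ uniformly. Integrating over $y$ shows that the expected mass sent to smaller faces is $O(1/m)$.

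A multinomial vector with $l$ trials is a vector of independent Poisson variables conditioned on an event of probability at least $c\,l^{-1/2}$. Each mass of a Poisson law with mean $t$ is at most $Ct^{-1/2}$. Therefore $\Mult(\cdot\mid l,y)\le C\,l^{-q/2}\prod_iy_i^{-1/2}$, and
\[
\kappa(x,y)\le\max_{N\ge\mathbf1}\Dir(y\mid N)\le Cm^{q/2}\prod_iy_i^{-1/2}.
\]
Since $\int f(x)\kappa(x,y)\rd x$ is bounded, the variance at $y$ is at most $Cn^{-1}m^{q/2}\prod_iy_i^{-1/2}$. Its square root is integrable over the face. Summing over the faces proves (ii). \qed

\subsection{Proof of Corollary~\ref{cor:price}}

The lower bound follows from Theorem~\ref{thm:lower}, because $r_n$ is non-increasing. If $\delta\le n^{-1/(d+2)}$, then $r_n(\delta)=n^{-1/(d+2)}$, and Theorem~\ref{thm:stable} with $k=1$ gives the upper bound. Otherwise, $r=r_n(\delta)=(n\delta^{d/2})^{-2/(d+4)}\le\delta$. Take $\tau=\sqrt{r/\delta}$ and $h=\sqrt{r\delta}/C_1$, so that $h\le\tau\le1$. By Theorem~\ref{thm:trunc}(i), $\delta(T_{h,\tau})\le\delta$, and both terms in the risk bound are $O(r)$. \qed

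\end{document}
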